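\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Broadband channeling of fluorescence photons into one guided mode of an optical nanofiber with efficiency approaching unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show from Maxwell's equations that the fluorescence of a linear dipole can be channeled into the forward $HE_{11}$ mode of an optical nanofiber with efficiency arbitrarily close to $100\%$. This holds over any finite band, without cavity or metal, and with no refractive index above that of silica. We also treat a simple geometry, a closed silica capillary drawn down to a nanofiber. For any spectrum between $720$ and $840$ nm, its one-way efficiency exceeds $70\%$ into $HE_{11}$ for a transverse dipole and $90\%$ into $TM_{01}$ for an axial dipole. The results are theoretical, and hold for sufficiently large structures of lossless, nondispersive material.
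\end{abstract}

\maketitle

A single-photon source for a fiber network is useful only to the extent that its photons end up in one fiber mode. Optical nanofibers offer a direct route, since their guided modes connect to those of ordinary fibers through tapers. For an atom on a silica nanofiber, theory gives a channeling efficiency of up to $28\%$ \cite{spem}. Yalla \emph{et al.} measured $22.0$ ($\pm4.8$)\% with single q-dots, at a diameter of $350$ nm and a wavelength of $780$ nm \cite{yalla}. Both values add the two ends of the fiber. The q-dots had linewidths of about $50$ nm, so an improvement must be broadband if it is to serve such emitters.

Many ways of raising the efficiency have since been explored. Simulations of silica structures give $38\%$ for a single-mode tip \cite{tip}, $54\%$ for twin nanofibers \cite{twin}, and $63\%$ for a nanofiber with a hole \cite{hole}. Open capillaries have also been studied \cite{capillary}. Materials of higher index give $70\%$ with four dielectric walls \cite{walls} and $75\%$ with a diamond nanowire \cite{diamond}. Nanofiber cavities have reached $85\%$ \cite{cavity}, and $94\%$ has been predicted at moderate finesse \cite{cavitytheory}, but only on resonance. On chips, $98\%$ has been measured in a semiconductor photonic-crystal waveguide \cite{arcari}, and inverse design has given a broadband one-way extractor peaking at $84\%$ \cite{ngan}. These still need a coupler to a fiber.

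Nearly complete collection is possible when the target is a free beam, as with planar antennas \cite{antenna} and deep parabolic mirrors \cite{parabola}. Tunable interferometer networks can in principle convert a monochromatic beam into a guided mode \cite{miller}. Closest to our work, Porat \emph{et al.} recently designed nested dielectric surfaces that gradually collimate rays from the full solid angle \cite{allight}. Their treatment is by ray tracing, and collimation does not by itself give single-mode coupling. The beam of an axial dipole in a rotationally symmetric collector is in fact orthogonal to the $HE_{11}$ mode of a coaxial fiber. Polarization, amplitude and delay must all be matched, at every frequency of the line.

In this Letter, we prove that a passive isotropic dielectric of arbitrarily low contrast can do this. The supremum of the broadband one-way channeling efficiency into $HE_{11}$ is therefore $100\%$. We also show that a closed silica capillary delivers to one fiber mode the whole emission guided by its wall. This gives explicit lower bounds of $70\%$ for $HE_{11}$ and $90\%$ for $TM_{01}$ over a $120$ nm band.

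We set the speed of light to one and denote frequency by $k$. The medium is nonmagnetic, with a real, frequency-independent permittivity $1\le\epsilon(\mathbf r)\le n^2$, where $1<n<2$. For silica, $n=1.45$. Outside a bounded region there is only vacuum and a step-index nanofiber of index $n$ running along $+z$. The bounded region contains a collector of size proportional to $\Lambda$, a uniform circular guide of length $L$, and a taper of length $L$. We let $L\to\infty$ first and $\Lambda\to\infty$ second, so every strict lower bound below is met by a finite structure.

Two collectors are considered. The \emph{graded collector} is a smooth index distribution, constructed below, around a homogeneous ball centered on the emitter. The ball may be vacuum or glass. The \emph{closed capillary} is a shell of index $n$ and constant thickness $2h$, shaped like a flat-bottomed test tube. Its mid-surface is a fixed smooth surface of revolution enlarged by $\Lambda$, and coincides with the plane $z=0$ for $r<\Lambda$. The emitter sits on the axis, in the middle of the bottom wall.

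We write Maxwell's equations for $\Psi=(\mathbf E,\mathbf H)$ as $i\partial_t\Psi=\mathcal L\Psi$, with
\[
\mathcal L=M^{-1}A,\qquad A\Psi=(i\nabla\times\mathbf H,-i\nabla\times\mathbf E),
\]
and $M=\mathrm{diag}(\epsilon,1)$. The evolution conserves $\|\Psi\|^2=\int(\epsilon|\mathbf E|^2+|\mathbf H|^2)$. The emitted field is $\Psi_0=g(\mathcal L)(f\mathbf d/\epsilon,0)$. Here $\mathbf d$ is the dipole direction, $g$ is a smooth spectral amplitude supported in a compact band of positive frequencies, and $f(r)$ is a narrow radial bump. By the mean-value property of the Helmholtz equation, this source couples to every mode as a point dipole does, up to a common form factor.

Let $P$ project onto the fields that approach, as $t\to\infty$, a forward packet of the chosen nanofiber mode. The channeling efficiency is
\begin{equation}
\eta_c=\frac{\|P\Psi_0\|^2}{\|\Psi_0\|^2}.
\label{eta}
\end{equation}
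This is the ratio of guided to total emission used in Ref.~\cite{yalla}, except that only one direction counts and all losses in the collector and taper are included. The denominator is proportional to $\int S\gamma\,dk$, where $S(k)$ is the free-space spectrum of the source and $\gamma(k)$ is the golden-rule rate in units of its vacuum value. Our two statements are as follows.

(A) \emph{Let $\mathbf d$ be a fixed linear dipole perpendicular to the fiber. For every $n\in(1,2)$, every nanofiber diameter, every $g$ and every $\delta>0$, some finite graded collector and taper give $\eta_c>1-\delta$ into $HE_{11}$.}

(B) \emph{Let $\gamma_g$ and $\gamma_r$ be the rates into the fundamental guided mode and into all other modes, for a dipole at the center of an infinite slab of thickness $2h$. The closed capillary satisfies}
\begin{equation}
\liminf_{\Lambda\to\infty}\,\liminf_{L\to\infty}\eta_c\ \ge\
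\frac{\int S\gamma_g\,dk}{\int S(\gamma_g+\gamma_r)\,dk}.
\label{transfer}
\end{equation}
\emph{For a transverse dipole, the slab mode is $TE_0$ and the fiber mode is $HE_{11}$, at any diameter. For an axial dipole, they are $TM_0$ and $TM_{01}$, provided the latter stays guided along the taper.}

We first prepare three tools: an error estimate for approximate waves, a no-crossing property of circular guides, and the transmission of the taper.

Let $\Psi_k$ be approximate stationary solutions with residuals $\mathcal R_k=(\mathcal L-k)\Psi_k$, and put $\Phi(t)=\int b(k)\Psi_ke^{-ikt}dk$. All spectral amplitudes below are smooth and compactly supported. Duhamel's formula, the Schwarz inequality and Plancherel's theorem in time give
\begin{equation}
\|e^{-iT\mathcal L}\Phi(t)-\Phi(t+T)\|^2\le2\pi T\!\int\!|b|^2\|\mathcal R_k\|^2dk.
\label{duhamel}
\end{equation}
Thus $\|\mathcal R_k\|^2=O(\Lambda^{-3})$ gives an error $O(1/\Lambda)$ in norm over a time $O(\Lambda)$. The wave may be cut off where the $k$-derivative of its phase stays of order $\Lambda$ during this time, since integration by parts makes the packet negligible there.

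The initial packet is fixed by causality. The operator $g(\mathcal L)$ is a superposition of time evolutions with rapidly decreasing weight, and signals travel no faster than one. Hence two structures that agree for $r<\Lambda$ produce the same field at $t=\Lambda/2$, and the same $\|\Psi_0\|$, up to $o(1)$.

Next consider any radial profile $1\le\epsilon(\rho)\le n^2$ that equals $1$ at large $\rho$ but not everywhere. Take fields proportional to $e^{i(m\varphi+\beta z-kt)}$ with $\beta>0$. The positive spectrum below $k=\beta$ consists of isolated guided modes and lies above $\beta/n$ \cite{bonnet}. We claim that \emph{a guided mode with $m=1$ always exists, and the lowest one is nondegenerate.} Absence of cutoff is known \cite{bonnet}. Nondegeneracy is what excludes a mode crossing during the taper.

We use the field components along the helical symmetry direction, a device familiar from plasma equilibria \cite{helical}:
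\[
u=\beta\rho E_\varphi-mE_z,\qquad v=i(\beta\rho H_\varphi-mH_z).
\]
Four of Maxwell's equations give the other components,
\begin{align*}
H_\rho&=-\frac{u}{k\rho},& mH_\varphi+\beta\rho H_z&=-\frac{iu'}{k},\\
E_\rho&=-\frac{iv}{k\epsilon\rho},& mE_\varphi+\beta\rho E_z&=\frac{v'}{k\epsilon}.
\end{align*}
With $G=m^2+\beta^2\rho^2$ and $V=1/\rho-k^2\epsilon\rho/G$, the remaining two are
\begin{equation}
\begin{split}
-\Big(\frac{\rho u'}{G}\Big)'+Vu&=\frac{2m\beta k\rho}{G^2}\,v,\\
-\Big(\frac{\rho v'}{\epsilon G}\Big)'+\frac{V}{\epsilon}v&=\frac{2m\beta k\rho}{G^2}\,u.
\end{split}
\label{uv}
\end{equation}
The coupling has a fixed sign, whatever the profile. For $m=1$, Eqs.~(\ref{uv}) are the Euler equations of the real form
\begin{multline*}
Q_k=\int_0^\infty\Big[\frac{\rho}{G}\Big(u'^2+\frac{v'^2}{\epsilon}\Big)
+V\Big(u^2+\frac{v^2}{\epsilon}\Big)\\
-\frac{4\beta k\rho}{G^2}uv\Big]d\rho .
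\end{multline*}
Finite field energy is equivalent to $Q_0<\infty$. A finite-energy solution has no source on the axis, since a point distribution in the plane is not a sum of square-integrable functions and their first derivatives. The guided modes are therefore exactly the kernel vectors of $Q_k$.

In vacuum, $u=v=\rho$ solves Eqs.~(\ref{uv}) at $k=\beta$. The trial pair $u=v=\rho\chi(\rho)$ then gives $Q_\beta=2\int\rho^3\chi'^2/G\,d\rho$. This is arbitrarily small for a logarithmic cutoff $\chi$ equal to one on the guide. Inserting the dielectric lowers $Q_\beta$ by a fixed positive amount. Hence $Q_k$ takes a negative value for some $k<\beta$.

For $k<\beta$ we have $1/\rho-k^2\rho/G\ge(1-k^2/\beta^2)/\rho$. The remaining weights, $k^2(\epsilon-1)\rho/G$ and $\rho/G^2$, are $o(1/\rho)$ at both $0$ and $\infty$. So $Q_k$ is a coercive form plus a compact one. Let $k_1\in(0,\beta)$ be the largest $k$ for which $Q_k\ge0$. Then $Q_{k_1}$ has a kernel, since otherwise it would be coercive and would remain so at larger $k$. Concavity in $k$ gives $Q_k>0$ for $k<k_1$, so $k_1$ is the lowest eigenfrequency.

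Replacing $(u,v)$ by $(|u|,|v|)$ cannot raise $Q_{k_1}$, and so preserves its kernel. By Eqs.~(\ref{uv}), $|u|$ is a nonnegative supersolution of a Sturm--Liouville equation. It is either strictly positive for $\rho>0$ or identically zero, and in the latter case $v=0$ too. A two-dimensional kernel would contain a nonzero pair with $u$ vanishing at a chosen point. This proves the claim. The case $m=-1$ follows by reflection. For $m=0$, the TM modes obey a single Sturm--Liouville equation and are also nondegenerate.

The modes cannot turn back, either. Normalize a guided mode by $\int\epsilon|\mathbf E|^2=\int|\mathbf H|^2=1$ over the cross section, and let $\Pi=\mathrm{Re}(\mathbf E\times\mathbf H^*)_z$. The group velocity is $k'(\beta)=\int\Pi$ \cite{snyder}. Substituting $\epsilon\mathbf E=i\nabla\times\mathbf H/k$ and using $\nabla\cdot\mathbf H=0$ gives $\int\epsilon\Pi=\beta/k>1$. Since $|\epsilon-n|\le(n-1)\sqrt\epsilon$, we have $\beta/k-nk'\le n-1$. Therefore
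\begin{equation}
v_0\equiv(2-n)/n<k'(\beta)\le1.
\label{vg}
\end{equation}
The same argument applies to slab modes.

We now turn to the taper. Let the uniform guide begin at $z_0$ and put $\zeta=(z-z_0)/L$. The profile $\epsilon(\rho,\zeta)$ changes only for $1<\zeta<2$, and depends smoothly on $\zeta$ in the supremum norm. Step profiles are allowed at both ends. An interface that moves is rounded over a fixed width, which may be arbitrarily small.

Write $A=A_\perp-iB\partial_z$ and $K=A_\perp+\beta B-kM$, where $B$ is a constant matrix. Let $\psi(\zeta,k)$ be the lowest local mode of the chosen symmetry class. By nondegeneracy and Eq.~(\ref{vg}), both $\psi$ and $\beta(\zeta,k)$ are smooth, and $K$ has a bounded inverse on the complement of $\psi$ in that class. We keep the positive flux $\int\psi^\dagger B\psi$ constant, and choose the phase so that $\int\psi^\dagger B\partial_\zeta\psi=0$. Then $K\psi_1=iB\partial_\zeta\psi$ can be solved, and
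\begin{equation}
\Psi_k=e^{i\int\beta\,dz}(\psi+\psi_1/L)
\label{wkb}
\end{equation}
has a residual of order $L^{-2}$, confined to the taper. Thus $\|\mathcal R_k\|^2=O(L^{-3})$.

Take a packet of the lowest mode $\psi_\beta$ of the uniform guide,
\begin{equation}
\Phi(t)=\int b(\beta)\psi_\beta\,e^{i[\beta(z-z_0)-\theta(\beta)-k(\beta)(t-t_1)]}d\beta .
\label{packet}
\end{equation}
Assume that $\theta'\ge c\Lambda$ with $c>0$, and that $b$, $\psi_\beta$, $k(\beta)$ and $\theta/\Lambda$ are bounded uniformly in $\Lambda$, together with their $\beta$-derivatives. \emph{Then $\Phi(t_1)$ lies within $o(1)$ of the range of $P$, whatever the structure at $z<z_0$.}

To see this, continue each component through the taper by Eq.~(\ref{wkb}), and multiply by a smooth step rising between $z_0$ and $z_0+1$. At $t=t_1$ this changes $\Phi$ by $o(1)$, because the phase is nonstationary for $z<z_0+1$ and for $z>z_0+L$. At the step, the phase derivative has modulus at least $c\Lambda-1+v_0(t-t_1)$. Two integrations by parts bound the residual there by $O((\Lambda+t-t_1)^{-2})$, whose time integral is $O(1/\Lambda)$. At fixed $\Lambda$, the taper contributes $O(1/L)$ up to $t-t_1=5L/v_0$, by Eq.~(\ref{duhamel}). Afterwards the phase is nonstationary throughout the taper, and its residual is $O((t-t_1)^{-2})$. The total residual is thus integrable over $t>t_1$, with integral $o(1)$. As $t\to\infty$, the continued packet approaches a forward guided packet of the nanofiber. Duhamel's formula then supplies an exact solution with the same limit and within $o(1)$ of $\Phi$ at $t_1$, as required.

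With these tools we construct the graded collector. Coordinates in the construction are measured in units of $\Lambda$. We choose an eikonal $W$ and \emph{define} $\epsilon=|\nabla W|^2$. The rays are the gradient lines of $W$, so there are no caustics, and all rays reach a given level surface of $W$ with the same delay.

We use geometrical optics in the following standard form \cite{born}. Along a compact tube of such rays, any smooth transverse initial amplitude extends to a field
\begin{equation}
\Psi_k=\Lambda^{-1}e^{ik\Lambda W}\big[a_0+a_1/(k\Lambda)\big]
\label{go}
\end{equation}
whose residual is pointwise $O(\Lambda^{-3})$. The amplitude $a_0$ is independent of $k$ and conserves the power in each ray tube. Its polarization $\mathbf e$ obeys Rytov's law $d\mathbf e=-(\mathbf e\cdot d\hat{\mathbf t})\hat{\mathbf t}$, which is parallel transport on the sphere of ray directions $\hat{\mathbf t}$. The physical volume is $O(\Lambda^3)$, so $\|\mathcal R_k\|^2=O(\Lambda^{-3})$ and Eq.~(\ref{duhamel}) applies.

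Let $\mathbf d=\hat{\mathbf x}$, let $\boldsymbol\omega=\mathbf r/r$, and take $\delta$ small. We multiply the outgoing dipole wave by a smooth angular cutoff. The cutoff vanishes near the half great circle from $\hat{\mathbf x}$ through $-\hat{\mathbf z}$ to $-\hat{\mathbf x}$, and removes less than a fraction $\delta$ of the power. A purely radial grading first brings the index from its value at the emitter to $n_0=(1+n)/2$, at a radius $r_0$. Three stages follow.

The first stage gathers the rays and aligns their polarizations. We take
\begin{equation}
W=n_0r\,[1+\alpha Y(\tau,\boldsymbol\omega)],\qquad\tau=\alpha\ln(r/r_0),
\end{equation}
with $Y$ compactly supported in $\tau>0$. Then
\[
\nabla W=n_0\big[(1+\alpha Y+\alpha^2\partial_\tau Y)\boldsymbol\omega+\alpha\nabla_\omega Y\big].
\]
The index is $n_0+O(\alpha)$, and the rays obey $d\boldsymbol\omega/d\tau=\nabla_\omega Y+O(\alpha)$. Also, $\hat{\mathbf t}-\boldsymbol\omega$ and its $\tau$-derivative are $O(\alpha)$. As $\alpha\to0$, the rays therefore follow the gradient flow of $Y$ on the sphere, and the polarization is parallel-transported along that flow. We choose
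\begin{equation}
Y=-y_1(\tau)\,\omega_x^2+y_2(\tau)\,\omega_z,
\end{equation}
where $y_1$ and $y_2$ are nonnegative bumps acting one after the other.

The first flow runs along the meridians of the dipole toward its equator $\omega_x=0$. The dipole polarization is tangent to these geodesics and stays tangent, so it tends to $\hat{\mathbf x}$. The second flow carries each point of the equator except $-\hat{\mathbf z}$ along the equator toward $\hat{\mathbf z}$, and leaves the normal vector $\hat{\mathbf x}$ unchanged. We choose $\int y_2$ large, then $\int y_1$ large, and then $\alpha$ small. By compactness and continuity, every retained ray leaves radially within an angle $\delta$ of $\hat{\mathbf z}$, with $|\mathbf e-\hat{\mathbf x}|<\delta$.

The second stage collimates the beam. Starting at a plane $z=z_1$ beyond the first stage, we take
\begin{equation}
W=n_0[z+\chi(z/z_1)(r-z)],
\end{equation}
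where $\chi$ falls smoothly from $1$ to $0$ on $[1,2]$. In the cone $\rho\le2\delta z$ we have $r-z=O(\delta^2z)$, so the index is $n_0+O(\delta^2)$. The rays satisfy $0\le d\rho/dz\le[1+O(\delta^2)]\rho/z$ and stay in that cone. Each is a plane curve turned through a net angle of at most $\delta$. The beam emerges with a flat phase and $|\mathbf e-\hat{\mathbf x}|<2\delta$.

The third stage shapes the intensity by Moser's method \cite{moser}. Let $I_0$ be the normalized intensity, supported strictly inside a disk of radius $R_0$. The normalized target on this disk is $I_1\propto J_0^2(j_0\rho/R_0)$, where $j_0$ is the first zero of $J_0$. Put $\tilde I_i=(1-\delta)I_i+\delta/(\pi R_0^2)$. Join these positive densities by a smooth convex interpolation $\tilde I_\tau$ that is constant near both ends. The Neumann problem
\[
\nabla_\perp\cdot(\tilde I_\tau\nabla_\perp Z)=-\partial_\tau\tilde I_\tau
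\]
has a smooth solution $Z$ of zero mean, because its right side integrates to zero. The flow of $\nabla_\perp Z$ preserves the open disk and carries $\tilde I_0$ to $\tilde I_1$. It preserves $L^1$ distances, so it carries $I_0$ to within $4\delta$ of $I_1$. For $z>2z_1$ we take
\begin{equation}
W=n_0[z+\alpha'Z(\tau,x,y)],\qquad\tau=\alpha'(z-2z_1).
\end{equation}
As $\alpha'\to0$, the index tends to $n_0$, the ray map tends to this flow together with its derivatives, and the polarization changes by $O(\alpha')$. For small $\alpha'$, the final intensity $I$ satisfies $\int(\sqrt I-\sqrt{I_1})^2\le\int|I-I_1|<5\delta$. The phase is again flat. The overlap of the beam with $\hat{\mathbf x}\sqrt{I_1}$ is thus $1-O(\delta)$ at every frequency.

For small $\delta$, $\alpha$ and $\alpha'$, the index lies in $[1,n]$ near the retained rays, and we extend it elsewhere within the same limits. After the third stage we let the structure become a uniform rod of index $n_0$ and physical radius $R=\Lambda R_0$. The rays stay strictly inside it.

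The $HE_{11}$ mode of this rod is explicit \cite{snyder}. With $U=R(n_0^2k^2-\beta^2)^{1/2}$, its eigenvalue equation has the form $J_0(U)/[UJ_1(U)]=O(1/R)$. The right side is analytic for $U$ near $j_0$ and $\beta$ in a fixed complex neighborhood of the band. Since $j_0$ is a simple zero, $U=j_0+O(1/R)$ is analytic there. The Bessel-function fields, divided by $R$, are analytic and bounded in norm, so Cauchy's estimate bounds their $\beta$-derivatives uniformly in $R$. The $x$-polarized mode approaches in norm the transverse wave with profile $\hat{\mathbf x}J_0(j_0\rho/R)$ on the disk.

We can now follow the photon. At $t=\Lambda/2$ it is a spherical dipole pulse, up to $o(1)$. By Eqs.~(\ref{duhamel}) and (\ref{go}), its retained part lies well inside the rod at a time $t_1=O(\Lambda)$. There it has overlap $1-O(\delta)-o(1)$ with an $HE_{11}$ packet of the form (\ref{packet}), with $\theta=\beta(t_1/n_0-z_0)$. That packet is transmitted to the nanofiber. The part removed by the angular cutoff keeps a relative norm below $\sqrt\delta$, by energy conservation. Hence $\|(1-P)\Psi_0\|/\|\Psi_0\|\le O(\sqrt\delta)+o(1)$. Since $\delta$ is arbitrary, (A) follows.

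For the closed capillary, the field at $t=\Lambda/2$ is that of the infinite slab, up to $o(1)$. A transverse dipole excites $TE_0$ with $m=\pm1$, and an axial dipole excites $TM_0$ with $m=0$. This guided part is orthogonal to the rest of the field, and its share of the energy is the right side of Eq.~(\ref{transfer}). It suffices to show that this part lies within $o(1)$ of the range of $P$. The shell steers it in the manner of a geodesic lens \cite{geodesic}. Earlier fiber schemes have tapped a portion of such slab waves \cite{davanco}.

Let $\sigma$ be the arc length along a meridian, $\rho_s(\sigma)$ the distance of the mid-surface from the axis, and $\nu$ the normal coordinate. In the local orthonormal frame we take
\begin{equation}
\Psi_k=\rho_s^{-1/2}e^{i\beta\sigma+im\varphi}\big[\psi(\nu)+\psi_1(\sigma/\Lambda,\nu)/\Lambda\big],
\label{shell}
\end{equation}
where $\psi$ is the slab mode. Both $\psi$ and $\psi_1$ decay exponentially in $\nu$, and we cut them off at $|\nu|$ equal to a small multiple of $\Lambda$. On the flat bottom, Eq.~(\ref{shell}) is the asymptotic form of the outgoing Hankel wave.

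Three kinds of terms appear in Maxwell's equations at order $1/\Lambda$. The curvature terms are odd under reflection in the mid-surface, whereas $\psi$ has definite parity. The term $im/\rho_s$ connects only TE to TM fields. The terms in $d\rho_s/d\sigma$ have a projection on $\psi$ that is canceled by the derivative of $\rho_s^{-1/2}$, as flux conservation requires. The sum is therefore orthogonal to $\psi$. The modes $TE_0$ and $TM_0$ of a symmetric slab are nondegenerate \cite{snyder}, so $\psi_1$ can be chosen to cancel this sum. Then $\|\mathcal R_k\|^2=O(\Lambda^{-3})$. By Eqs.~(\ref{duhamel}) and (\ref{vg}), the packet is well inside the cylindrical part at a time $t_1=O(\Lambda)$.

We must identify it with a mode of that tube, whose radius $R$ is proportional to $\Lambda$. Let $\chi(\nu)$ equal $1$ for $|\nu|<R/4$ and $0$ for $|\nu|>R/2$, with $\chi'=O(1/R)$. Consider a normalized tube mode $\psi$ with $k$ in a compact subinterval of $(0,\beta)$. The field $(1-\chi)\psi$ solves the vacuum equations up to $O(1/R)$. The vacuum spectrum is $\{0\}\cup\{|k|\ge\beta\}$, so this field has norm $O(1/R)$. After multiplication by $\sqrt\rho$, the cylindrical and planar operators differ by $O(1/R)$ on the support of $\chi$. Tube modes thus give approximate slab modes with nearly the same inner products, and conversely. The eigenvalues in the subinterval converge with multiplicity, and so do the eigenvectors.

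In particular, the lowest $m=\pm1$ modes tend to $TE_0$, and the lowest $m=0$ TM mode tends to $TM_0$. Their spectral gaps stay open, so perturbation theory bounds their $\beta$-derivatives uniformly in $R$. Up to $o(1)$, the packet has the form (\ref{packet}) with $\theta=k_{\rm slab}(\beta)t_1-\beta\sigma_0$, where $\sigma_0$ marks the start of the tube. It is therefore transmitted to the nanofiber, which proves (B).

The proviso for $TM_{01}$ is met if the taper first fills the bore and then shrinks to a diameter above cutoff. Each profile then dominates either the tube or the final fiber, and raising $\epsilon$ only lowers $k^2=\min\int|\nabla\times\mathbf H|^2/\epsilon$. The cutoff diameter is $612$ nm at a wavelength of $840$ nm, so $650$ nm suffices.

It remains to evaluate the slab rates, whose general theory is known \cite{slab}. We measure lengths in units of $1/k$, and put $x=kh$ and $\Delta=n^2-1$. A TE profile with $\int u^2=1$ contributes $(3\pi/4)u(0)^2$ to the transverse rate. A TM profile with $\int v^2/\epsilon=1$ and effective index $N$ contributes $(3\pi/4)v'(0)^2/n^4$ to the transverse rate and $(3\pi/2)N^2v(0)^2/n^4$ to the axial rate. With $\kappa^2=n^2-N^2$, $w^2=N^2-1$ and $p=N^2(1+n^{-2})-1$, the guided modes give
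\begin{align}
\gamma_g^{\rm tr}&=\frac{3\pi}{4(x+1/w)},&\tan\kappa x&=\frac w\kappa,\\
\gamma_g^{\rm ax}&=\frac{3\pi N^2}{2n^2X},&\tan\kappa x&=\frac{n^2w}\kappa,
\label{gax}
\end{align}
where $X=x+1/(wp)$. The radiation modes are standing waves of amplitude $\pi^{-1/2}$ outside the slab. Their normal wave number is $\mu\in(0,1)$ outside and $q=(\Delta+\mu^2)^{1/2}$ inside. With $s=\sin^2qx$ and $\xi=n^4\mu^2/q^2$, matching at the surfaces gives
\begin{align}
\gamma_r^{\rm tr}&=\frac34\int_0^1\Big[\frac{\mu^2}{\mu^2+\Delta s}+\frac{\mu^2}{1-s+s\xi}\Big]d\mu,
\label{rtr}\\
\gamma_r^{\rm ax}&=\frac{3}{2n^4}\int_0^1\frac{(1-\mu^2)\,\xi}{s+(1-s)\xi}\,d\mu .
\label{rax}
\end{align}
No other guided mode is excited if $x\sqrt\Delta<\pi/2$ for the transverse dipole, or $x\sqrt\Delta<\pi$ for the axial one. These conditions hold below. From here on $n=1.45$ and $\sqrt\Delta=1.05$. We split the integrals at the Brewster value $\mu_B=(n^2+1)^{-1/2}=0.56773$, where $\xi=1$.

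For the transverse dipole we take $2h=250$ nm, so that $0.934\le x\le1.091$ over $720$--$840$ nm. With $\vartheta=\kappa x$ we have $x=\vartheta/(1.05\cos\vartheta)$, and hence $0.72<\vartheta<0.80$. The function
\[
x+1/w=(\vartheta/\cos\vartheta+1/\sin\vartheta)/1.05
\]
is convex, with endpoint values below $2.357$ and $2.4213$. Therefore $\gamma_g^{\rm tr}>0.973$.

In the same band, $s\ge\sin^2(0.934q)$. The latter is concave in $\mu^2$, and its endpoint values give $s\ge0.69+0.26\mu^2$. The first term in Eq.~(\ref{rtr}) is thus at most $\mu^2/(0.76+1.286\mu^2)$, whose integral is below $0.2304$. For $\mu<\mu_B$ we have $s\le0.93$ and $(n^2+1)\mu^2\le\xi\le1$. The second term is then at most $\mu^2/(0.07+2.885\mu^2)$, and contributes less than $0.1265$. For $\mu>\mu_B$ we have $s\ge0.77$ and $\xi\ge1$. The inequality of harmonic and arithmetic means bounds the second term by $0.23\mu^2+0.77q^2/n^4$, which contributes less than $0.1931$. Adding these gives $\gamma_r^{\rm tr}<0.413$.

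For the axial dipole we take $2h=370$ nm, so that $1.3837\le x\le1.6145$. Equation~(\ref{gax}) gives $x=1.3826$ at $N^2=1.49$ and $x=1.6368$ at $N^2=1.60$, which enclose the band. Differentiating it gives $dN^2/dx=2\kappa^2/X$. On this interval $\kappa^2\ge0.5025$, $w^2\le0.6$, $p<1.361$ and $X<2.83$. It follows that
\[
\frac{dX}{dx}=1-\frac{2\kappa^2}{Xwp}\Big(\frac1{2w^2}+\frac{1+n^{-2}}p\Big)<0.36<\frac{2\kappa^2}{N^2}.
\]
So $N^2/X$ increases with $x$. At $N^2=1.49$ we have $X=2.5744$, which yields $\gamma_g^{\rm ax}>1.297$.

In Eq.~(\ref{rax}), the factor $\xi/[s+(1-s)\xi]$ is at most $\xi$ for $\mu>\mu_B$. For $\mu<\mu_B$, maximizing over $\xi$ shows that it exceeds $\xi$ by at most $(1-\sqrt s)/(1+\sqrt s)$. We also have
\[
\int_0^1(1-\mu^2)\xi\,d\mu=n^4\Big[n^2-\frac13-n^2\sqrt\Delta\arctan\frac1{\sqrt\Delta}\Big],
\]
which is below $0.3941$, and $\mu_B-\mu_B^3/3<0.5068$. If $\sqrt s\ge s_0$ for $\mu<\mu_B$, then
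\begin{equation}
\gamma_r^{\rm ax}<\frac3{2n^4}\Big(0.3941+0.5068\,\frac{1-s_0}{1+s_0}\Big).
\label{raxbound}
\end{equation}
Here $1.452<qx<1.9272$ for $\mu<\mu_B$, so we may take $s_0=0.937$. This gives $\gamma_r^{\rm ax}<0.140$.

The $250$ nm wall also serves an axial dipole. Since $N^2=1.25$ corresponds to $x=0.921$, we have $N^2>1.25$ and $X<1.091+2.369$ in the band. Thus $\gamma_g^{\rm ax}>0.809$, while Eq.~(\ref{raxbound}) with $s_0=0.83$ gives $\gamma_r^{\rm ax}<0.150$.

\begin{table}
\caption{Bounds for a sufficiently large closed silica capillary, valid for any spectrum within $720$--$840$ nm. Rates are in units of the vacuum rate. The efficiency refers to one propagation direction.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Dipole & $2h$ (nm) & Mode & $\gamma_g$ & $\gamma_r$ & $\eta_c$\\
\hline
Transverse & 250 & $HE_{11}$ & $>0.973$ & $<0.413$ & $>70\%$\\
Axial & 250 & $TM_{01}$ & $>0.809$ & $<0.150$ & $>84\%$\\
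Axial & 370 & $TM_{01}$ & $>1.297$ & $<0.140$ & $>90\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the efficiencies that follow from Eq.~(\ref{transfer}). The first row applies to the $350$ nm nanofiber of Ref.~\cite{yalla}, for which the measured value was $11\%$ per direction. It exceeds the peak values calculated for the silica structures of Refs.~\cite{tip,twin,hole}, and it holds across the whole band at a single output. Different values of $m$ do not interfere, so the efficiency for a general dipole is a weighted mean of the first two rows. A $250$ nm wall feeding a $650$ nm fiber therefore channels more than $70\%$ into $HE_{11}$ and $TM_{01}$ together, for \emph{every} dipole orientation.

These results have definite limits. They are derivations, and no device has been built or simulated. The emitter lies in a collector at the end of the fiber, rather than on the fiber surface. Absorption, material dispersion and positioning errors are neglected. We have proved that finite values of $\Lambda$ and $L$ suffice, but have not bounded them numerically. The first stage of the graded collector has a radius exponential in $1/\alpha$, so (A) determines what is attainable in principle and is not a compact design. It also requires a known dipole orientation. Finally, the $TM_{01}$ output needs a mode converter before it can enter a single-mode fiber.

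In summary, we have shown that silica-level index contrast sets no ceiling below unity on the broadband channeling of a linear dipole into the forward $HE_{11}$ mode of a nanofiber. A closed silica capillary already gives more than $70\%$ into $HE_{11}$, or more than $90\%$ into $TM_{01}$, over $720$--$840$ nm. Neither scheme uses a narrow resonance, so both apply to the broad lines of room-temperature emitters.

\end{document}
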